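\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TTT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Self-similar solutions by one-sided shooting]{Self-similar solutions of supercritical focusing wave equations by one-sided shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dai and Duyckaerts that the equation
$$\partial_{tt}\Phi-\Delta\Phi=|\Phi|^{p-1}\Phi\qquad\text{in }\RR^N,$$
with $N\geq3$ and $1+\frac4{N-2}<p\leq1+\frac4{N-3}$, has infinitely many analytic radial self-similar solutions. The solutions come from the intermediate value theorem, applied to a single angle. Their global existence and asymptotics come from continuous dependence on a compact interval.
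\end{abstract}
\maketitle
{\small {\bf Keywords:} Semi-linear wave equations, Self-similar solutions, Shooting method, Pr\"ufer angle.}

\section{Introduction}
We study the focusing wave equation
\begin{equation}\label{NLW}
\partial_{tt}\Phi-\Delta\Phi=|\Phi|^{p-1}\Phi,\qquad x\in\RR^N,
\end{equation}
in the energy-supercritical range $N\geq3$, $p>1+\frac4{N-2}$. Put $\alpha=\frac2{p-1}$. The radial solutions that are fixed by the scaling symmetry about a point $(T,0)$ are the functions $\Phi=(T-t)^{-\alpha}u(\rho)$, $\rho=\frac{|x|}{T-t}$, where
\begin{equation}\label{ODE}
(1-\rho^2)u''+\Big(\frac{N-1}{\rho}-2(\alpha+1)\rho\Big)u'-\alpha(\alpha+1)u+|u|^{p-1}u=0.
\end{equation}
Nonzero smooth profiles $u$ describe blow-up from smooth data. The difficulty is to have smoothness at both singular points of \eqref{ODE}, the origin $\rho=0$ and the light cone $\rho=1$. Two profiles are explicit, a constant one and a singular one:
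$$b_0:=\big(\alpha(\alpha+1)\big)^{\frac\alpha2},\qquad u_\infty(\rho):=b_\infty\rho^{-\alpha},\quad b_\infty:=\big(\alpha(N-2-\alpha)\big)^{\frac\alpha2}.$$

Kavian and Weissler \cite{KW} analysed \eqref{ODE} and ruled out profiles of finite energy. For $N=3$, infinitely many smooth profiles were constructed by Bizo\'n, Maison and Wasserman \cite{BMW} when $p>5$ is an integer, and by these authors with Breitenlohner \cite{BBMW} for the subcritical power $p=3$. Dai and Duyckaerts \cite{DD} treated all dimensions $N\geq3$ and all supercritical $p\leq1+\frac4{N-3}$. Here and below $\frac4{N-3}=+\infty$ if $N=3$. For $p<1+\frac4{N-3}$, Kim \cite{Kim} gave another construction of the profiles with a large number of oscillations, by gluing inner and outer expansions.

The purpose of this article is to give a simple proof of the results of \cite{DD}. The main one is the following.

\begin{thm}\label{T:main}
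Let $N\geq3$ and $1+\frac4{N-2}<p<1+\frac4{N-3}$. For each integer $n\geq0$, equation \eqref{ODE} has a solution $u_n$, positive and analytic on an interval $[0,\rho_n)$ with $\rho_n>1$, which meets $u_\infty$ at exactly $n+1$ points of $(0,1)$. These solutions satisfy $u_n(0)\to+\infty$ as $n\to\infty$.
\end{thm}

At the endpoint exponent $b_0=b_\infty$, and one of the intersections lies on the cone.

\begin{thm}\label{T:endpoint}
Let $N\geq4$ and $p=1+\frac4{N-3}$. For each integer $n\geq0$, equation \eqref{ODE} has a solution $u_n$, positive and analytic on an interval $[0,\rho_n)$ with $\rho_n>1$, which meets $u_\infty$ at exactly $n$ points of $(0,1)$. These solutions satisfy $u_n(1)=b_0$, and $u_n(0)\to+\infty$ as $n\to\infty$.
\end{thm}

The last statement applies to all but finitely many of the $u_n$, in both theorems.

\begin{thm}\label{T:global}
Let $N\geq3$ and $1+\frac4{N-2}<p\leq1+\frac4{N-3}$. Let $\sigma>1$ and let $u\in C^2([0,\sigma))$ solve \eqref{ODE} on $(0,\sigma)$. If $u(0)$ exceeds a constant depending only on $N$ and $p$, then $u$ is the restriction of a positive analytic solution on $[0,\infty)$, and for some $L>0$,
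$$\rho^\alpha u(\rho)\to L,\qquad\rho^{\alpha+1}u'(\rho)\to-\alpha L\qquad\text{as }\rho\to+\infty.$$
\end{thm}

\begin{rem}
Theorems \ref{T:main} and \ref{T:global} are Theorems 1.1 and 1.3 of \cite{DD}. Theorem \ref{T:endpoint} sharpens \cite[Theorem 1.2]{DD}, where the number of intersections is only bounded from below.
\end{rem}

\subsection*{Sketch of proof and outline of the article}
In \cite{DD}, as in the appendix of \cite{BMW}, one shoots from both singular points and shows by a separation argument that two plane curves cross. We shoot from the origin only. Write $v=u/u_\infty$ as a function of $\tau=1/\rho$, and let $\beta=\alpha-\frac{N-3}2$. In the range of Theorem \ref{T:main}, the vector
$$\big(1-v,\;-(\tau^2-1)^\beta v'\big)$$
solves a linear system whose coefficients are integrable up to the cone. Its total angle of rotation $\Theta(c)$ is therefore a continuous function of $c=u(0)$. This angle counts the intersections with $u_\infty$, and $u$ is analytic across the cone whenever $\Theta(c)\in\pi\ZZ$. Since $\Theta(b_0)\leq\pi$ and $\Theta(c)\to+\infty$, the theorem follows.

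Section \ref{S:origin} contains the preliminaries, and Section \ref{S:main} proves Theorem \ref{T:main}. Section \ref{S:endpoint} proves Theorem \ref{T:endpoint} by adding a logarithmic term to the vector. Section \ref{S:global} proves Theorem \ref{T:global}. There the point is that $\rho=\infty$ is an ordinary point of the equation for $v$, so that the asymptotic analysis of \cite{KW} and \cite[Section 5]{DD} is not needed.

We use only textbook facts on ordinary differential equations, but several ideas are borrowed. The closest precedent is \cite[Section 3]{BBMW}, where the case $N=p=3$ is solved by the same scheme: a monotone phase, continuous up to the cone and unbounded by rescaling. That phase measures oscillation about $0$ and is obtained from conformal invariance. For $N=3$, the informal proof in \cite[Section 3]{BMW} also varies $c$ alone, in order to descend from profiles with large $n$ that are first found by matching. The Lyapunov function and the rescaling of Section \ref{S:origin} are those of \cite{BMW,DD}. The oscillation of the rescaled limit is classical \cite{JL}, and its use to count intersections is standard for elliptic equations (see e.g.\ \cite{M}). The angle is Pr\"ufer's \cite{P}, and the logarithmic term is a nonlinear version of the quasi-derivative of \cite{AEZ}. Series in $1/\rho$ are used in \cite{Kim} for the linearization at $u_\infty$.

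\section{Solutions that are regular at the origin}\label{S:origin}
From now on $N\geq3$ and $1+\frac4{N-2}<p\leq1+\frac4{N-3}$. We set
$$\beta=\alpha-\tfrac{N-3}2,\qquad\mu=\alpha(N-2-\alpha),\qquad f(v)=\mu\big(|v|^{p-1}v-v\big).$$
The assumption on $p$ reads $0\leq\beta<\frac12$, and $\beta=0$ is the endpoint case. The substitution
\begin{equation}\label{change}
\tau=1/\rho,\qquad u(\rho)=b_\infty\tau^\alpha v(\tau),\qquad u'(\rho)=-b_\infty\tau^{\alpha+1}\big(\alpha v(\tau)+\tau v'(\tau)\big)
\end{equation}
sends $u_\infty$ to the constant $1$ and turns \eqref{ODE} into
\begin{equation}\label{eqv}
(\tau^2-1)v''+2\beta\tau v'+f(v)=0.
\end{equation}
The interior of the cone is now $\tau>1$. We write $f(v)=(v-1)g(v)$, where $g$ is analytic and positive on $(0,\infty)$ and bounded near $0$. The potential $F(v)=\int_1^vf$ decreases on $[0,1]$ and increases to $+\infty$ on $[1,\infty)$. Let $M>1$ be defined by $F(M)=F(0)$.

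\subsection{Local theory at a singular point}
One lemma of Briot--Bouquet type (compare \cite[Proposition 1]{BFM}) will serve at the origin and at the cone.

\begin{lem}\label{L:local}
Let $k>0$ and let $G$ be real-analytic near $(0,b_*,0,\eps_*)\in\RR^4$. For $(b,\eps)$ near $(b_*,\eps_*)$, the equation
\begin{equation}\label{model}
sy''+ky'=G(s,y,sy',\eps)
\end{equation}
has a solution with $y(0)=b$, which is jointly analytic in $(s,b,\eps)$ near $(0,b_*,\eps_*)$. If $\tilde y$ solves \eqref{model} on one side of $0$, and
$$\tilde y\to b,\qquad|s|^{\min(k,1)}\tilde y'\to0\qquad\text{as }s\to0,$$
then $\tilde y=y$ near $0$ on that side.
\end{lem}

\begin{proof}
Fix a complex polydisc about $(0,b_*,0,\eps_*)$ on which $G$ is holomorphic, bounded by $K$ and $K$-Lipschitz. We look for $h=y'$ as a fixed point of
$$\TTT h(s)=\int_0^1t^{k-1}G\Big(ts,\;b+\int_0^{ts}h,\;ts\,h(ts),\;\eps\Big)dt.$$
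Consider the holomorphic functions $h(s,b,\eps)$ bounded by $K/k$ on the polydisc of radius $\delta$ about $(0,b_*,\eps_*)$. The terms $\int_0^{ts}h$ and $ts\,h(ts)$ are linear in $h$ and bounded by $\delta\|h\|_\infty$. So for small $\delta$, $\TTT$ maps this set into itself and is a contraction of ratio $2K\delta/k$. Its fixed point is real for real arguments, and $y=b+\int_0^sh$ solves \eqref{model}.

For $\tilde y$, integrate $(|s|^k\tilde y')'=|s|^ks^{-1}G$ from $0$. There is no boundary term, so $|\tilde y'|\leq K/k$ and $\tilde y'=\TTT\tilde y'$ on a short real interval ending at $0$. The same contraction estimate on this interval gives $\tilde y'=h$.
\end{proof}

\subsection{The shooting family}
\begin{prop}\label{P:origin}
For each $c>0$, equation \eqref{ODE} has a unique solution $u\in C^2([0,1))$ with $u(0)=c$. It is analytic, and the corresponding solution $v(\tau,c)$ of \eqref{eqv} has the following properties.
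\begin{enumerate}
\item[(a)] $(v,v')$ is continuous on $(1,\infty)\times(0,\infty)$, and $(v,\tau v')\to(0,0)$ as $\tau\to\infty$, locally uniformly in $c$.
\item[(b)] $0<v<M$, and $\liminf_{\tau\to1}v(\tau,c)>0$.
\item[(c)] As $c\to+\infty$, the number of zeros of $v(\cdot,c)-1$ in $(1,\infty)$ tends to infinity, and $(v,v')(2,c)\to(1,0)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. Rescaling and local existence.}
Let $\eps=(b_\infty/c)^{1/\alpha}$ and write $u(\rho)=c\,y(\rho^2/\eps^2)$. Then \eqref{ODE} becomes
\begin{equation}\label{eqy}
sy''+\frac N2y'=\frac{\eps^2\big(\alpha(\alpha+1)y+4\beta sy'\big)-\mu|y|^{p-1}y}{4(1-\eps^2s)},\qquad y(0)=1.
\end{equation}
Lemma \ref{L:local} gives a local solution $y_\eps$, analytic in $(s,\eps)$, for every $\eps\geq0$. This includes $\eps=0$, which stands for $c=\infty$. The lemma also gives the uniqueness of $u$, because $sy'=\rho u'/(2c)\to0$. We have $v(\tau,c)=V_\eps(\eps\tau)$, where $V_\eps(\tau):=\tau^{-\alpha}y_\eps(\tau^{-2})$. For all $\eps\geq0$ and large $\tau$,
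\begin{equation}\label{eqV}
(\tau^2-\eps^2)V_\eps''+2\beta\tau V_\eps'+f(V_\eps)=0,
\end{equation}
and $(V_\eps,\tau V_\eps')\to(0,0)$ as $\tau\to\infty$, locally uniformly in $\eps$.

\medskip
\noindent\emph{Step 2. Energy.}
By \eqref{eqV},
$$E_\eps:=\tfrac12(\tau^2-\eps^2)(V_\eps')^2+F(V_\eps)\qquad\text{satisfies}\qquad E_\eps'=(1-2\beta)\tau(V_\eps')^2\geq0.$$
Since $E_\eps(+\infty)=F(0)$ and $V_\eps'\neq0$ for large $\tau$, we have $E_\eps<F(0)$ as long as $V_\eps$ exists in $(\eps,\infty)$. Hence $0<V_\eps<M$ and $(\tau^2-\eps^2)(V_\eps')^2<2F(0)$. So $V_\eps$ extends to an analytic solution on $(\eps,\infty)$. By continuous dependence, $(V_\eps,V_\eps')(\tau)$ is continuous on $\{\tau>\eps\geq0\}$. This proves (a). It also proves (b), as $F(v)\leq E_\eps(2\eps)<F(0)$ for $1<\tau\leq2$.

\medskip
\noindent\emph{Step 3. The limit $\eps=0$.}
The function $W(\xi)=V_0(e^{-\xi})$ solves the autonomous equation
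$$W''+\gamma W'+f(W)=0,\qquad\gamma=1-2\beta\in(0,1].$$
Its orbit is bounded, and its energy is nonincreasing and less than $F(0)$. On the $\omega$-limit set the energy is constant, so $W'=0$ and $f(W)=0$ there. The energy bound excludes $W=0$. Thus $(W,W')\to(1,0)$ as $\xi\to+\infty$.

The nonzero function $w=e^{\gamma\xi/2}(W-1)$ solves $w''+\big(g(W)-\frac{\gamma^2}4\big)w=0$, and
$$g(W)\to g(1)=\mu(p-1)=N-2+\gamma>\gamma^2/4.$$
By Sturm's comparison theorem, $w$ changes sign infinitely often, and so does $V_0-1$. Since $V_\eps\to V_0$ pointwise on $(0,\infty)$, any finite number of these sign changes persists for small $\eps$. This is the first claim in (c). Finally, for any $\tau_0>0$, as $\eps\to0$,
$$\tfrac32v'(2,c)^2+F(v(2,c))=E_\eps(2\eps)\leq E_\eps(\tau_0)\to E_0(\tau_0).$$
The second claim follows, since $E_0(\tau_0)\to0$ as $\tau_0\to0$.
\end{proof}

\section{Construction of the profiles in the case $p<1+\frac4{N-3}$}\label{S:main}
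In this section $0<\beta<\frac12$. With $v=v(\tau,c)$, let
$$X=1-v,\qquad Y=-(\tau^2-1)^\beta v',\qquad Z=X+iY.$$
The function $Z$ does not vanish, for otherwise $v\equiv1$. By Proposition \ref{P:origin}(a), it is continuous and tends to $1$ as $\tau\to\infty$, locally uniformly in $c$. It therefore has a continuous argument $\theta(\tau,c)$ with $\theta(+\infty,c)=0$.

\begin{lem}\label{L:angle}
$Z$ and $\theta$ extend continuously to $[1,\infty)\times(0,\infty)$, and $Z(1,c)\neq0$. With $\Theta(c):=\theta(1,c)$,
\begin{equation}\label{count}
\#\{\tau>1:\ v(\tau,c)=1\}=\#\Big(\big(0,\Theta(c)\big)\cap\big(\tfrac\pi2+\pi\ZZ\big)\Big).
\end{equation}
As $c\to+\infty$, $\Theta(c)\to+\infty$ and $Z(1,c)\to0$.
\end{lem}

\begin{proof}
Equation \eqref{eqv} reads
$$X'=(\tau^2-1)^{-\beta}\,Y,\qquad Y'=-(\tau^2-1)^{\beta-1}g(v)\,X.$$
Hence
$$|Z'/Z|\leq(\tau^2-1)^{-\beta}+(\tau^2-1)^{\beta-1}\sup_{(0,M)}g.$$
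The right-hand side is integrable on $(1,2)$ and independent of $c$. So $\log Z=\log|Z|+i\theta$ converges as $\tau\to1$, uniformly in $c$. This gives the first assertion, and also $|Z(1,c)|\leq C|Z(2,c)|$ with $C$ independent of $c$.

Since $g>0$, we have $\theta'=(XY'-YX')/|Z|^2<0$. Thus $\theta(\cdot,c)$ is a bijection from $(1,\infty)$ onto $(0,\Theta(c))$, which proves \eqref{count}. The two limits now follow from Proposition \ref{P:origin}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $c=b_0$ we have $u\equiv b_0$ and $v=(b_0/b_\infty)\tau^{-\alpha}$. Then $Y>0$ on $(1,\infty)$, so $\Theta(b_0)\leq\pi$. By Lemma \ref{L:angle} and the intermediate value theorem, for each $n\geq0$ there is $c_n\geq b_0$ with
$$\Theta(c_n)=(n+1)\pi.$$
As $\Theta$ is bounded on compact subsets of $[b_0,\infty)$, $c_n\to+\infty$. Let $u_n$ be the solution with $u_n(0)=c_n$. It is positive and analytic on $[0,1)$, and by \eqref{count} it meets $u_\infty$ exactly $n+1$ times in $(0,1)$.

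It remains to cross the cone. In the variable $s=\tau-1$, \eqref{eqv} is
\begin{equation}\label{cone}
sv''+\beta v'=-\frac{\beta sv'+f(v)}{2+s}.
\end{equation}
As $s\to0^+$, $v$ tends to $b:=1-X(1,c_n)$, and $b>0$ by Proposition \ref{P:origin}(b). Moreover $s^\beta v'\to0$, because $Y(1,c_n)=0$. By Lemma \ref{L:local} with $k=\beta$, $v$ extends to a positive analytic solution near $\tau=1$. Hence so does $u_n$ near $\rho=1$.
\end{proof}

\section{Construction of the profiles in the case $p=1+\frac4{N-3}$}\label{S:endpoint}
In this section $\beta=0$, and the coefficient $(\tau^2-1)^{\beta-1}$ is no longer integrable. We remove it by means of $\Lambda(\tau)=\frac12\log\frac{\tau+1}{\tau-1}$, which satisfies $\Lambda'=-(\tau^2-1)^{-1}$. Let
$$X=1-v,\qquad Y=-v'+\Lambda f(v),\qquad Z=X+iY.$$
As before, $Z$ does not vanish and has a continuous argument $\theta$ with $\theta(+\infty,c)=0$.

\begin{lem}\label{L:angle0}
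The conclusions of Lemma \ref{L:angle} hold for this $Z$. Moreover, if $X(1,c)=0$, then $v'(\tau,c)\to-Y(1,c)$ as $\tau\to1$.
\end{lem}

\begin{proof}
Equation \eqref{eqv} now reads
\begin{equation}\label{system0}
X'=Y+\Lambda g(v)X,\qquad Y'=-\Lambda f'(v)X'.
\end{equation}
Since $0<v<M$, we get $|Z'/Z|\leq C(1+\Lambda)^2$ with $C$ independent of $c$. This bound is integrable on $(1,2)$. So again $\log Z$ converges uniformly in $c$ as $\tau\to1$, and $|Z(1,c)|\leq C|Z(2,c)|$.

Suppose that $X(1,c)=0$, and let $s=\tau-1\to0$. By \eqref{system0}, $X'=O(|\log s|)$. Hence $X=O(s|\log s|)$ and $\Lambda X\to0$, so that $-v'=X'\to Y(1,c)$.

We next prove \eqref{count}. Call the elements of $\frac\pi2+\pi\ZZ$ levels. When $\theta$ is at a level, $X=0$ and $\theta'=-X'/Y=-1$. So as $\tau$ decreases from $+\infty$ to $1$, $\theta$ goes from $0$ to $\Theta(c)$ and crosses levels only upwards. Each level in $(0,\Theta(c))$ is thus attained exactly once, and no other level is attained, except perhaps $\Theta(c)$ itself. But if $\Theta(c)$ is a level, the previous paragraph gives $\cot\theta=X/Y\sim s>0$. Then $\theta<\Theta(c)$ for $\tau>1$ close to $1$, so this level has not been crossed. This proves \eqref{count}, and the two limits follow from Proposition \ref{P:origin}(c).
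\end{proof}

\begin{proof}[Proof of Theorem \ref{T:endpoint}]
For $c=b_0=b_\infty$ we have $X=1-\tau^{-\alpha}>0$ on $(1,\infty)$, so $\Theta(b_0)\leq\frac\pi2$. Hence for each $n\geq0$ there is $c_n\geq b_0$ with $\Theta(c_n)=(n+\frac12)\pi$, and $c_n\to+\infty$. By \eqref{count}, the solution $u_n$ with $u_n(0)=c_n$ meets $u_\infty$ exactly $n$ times in $(0,1)$. Since $X(1,c_n)=0$, it tends to $b_0$ as $\rho\to1$.

Write $v(1+s)=1+s\eta(s)$. Then \eqref{eqv} becomes
\begin{equation}\label{cone0}
s\eta''+2\eta'=-\frac{g(1+s\eta)\,\eta}{2+s}.
\end{equation}
By Lemma \ref{L:angle0}, $\eta\to-Y(1,c_n)$ and $s\eta'=v'-\eta\to0$ as $s\to0^+$. By Lemma \ref{L:local} with $k=2$, $\eta$ extends to an analytic solution near $s=0$. Hence $u_n$ extends to a positive analytic solution near $\rho=1$.
\end{proof}

\section{Extension outside the light cone}\label{S:global}
\begin{proof}[Proof of Theorem \ref{T:global}]
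Let $c=u(0)>0$, and let $v\in C^2((1/\sigma,\infty))$ be given by \eqref{change}. By Proposition \ref{P:origin}, $u$ is positive and analytic on $[0,1)$, and $v=v(\cdot,c)$ for $\tau>1$. Recall that $Z(1,c)\to0$ as $c\to+\infty$.

\medskip
\noindent\emph{Step 1. Near the cone.}
If $\beta>0$, then $v$ solves \eqref{cone}, and $v(1)=1-X(1,c)$ tends to $1$ as $c\to+\infty$. We apply Lemma \ref{L:local} to \eqref{cone} with $b_*=1$.

If $\beta=0$, then \eqref{eqv} at $\tau=1$ gives $f(v(1))=0$, so $v(1)=1$ by Proposition \ref{P:origin}(b). The function $\eta=(v(1+s)-1)/s$ solves \eqref{cone0} for $s\neq0$, and $s\eta'\to0$ as $s\to0$. Its limit at $s=0$ is $v'(1)=-Y(1,c)$, which tends to $0$ as $c\to+\infty$. We apply Lemma \ref{L:local} to \eqref{cone0} with $b_*=0$.

In both cases the value $b=b_*$ gives the solution $1$ of \eqref{eqv}, and the uniqueness statement of the lemma applies on both sides of $s=0$. So there is $\delta\in(0,1)$, depending only on $N$ and $p$, with the following property. For large $c$, $v$ agrees near $\tau=1$ with an analytic solution on $[1-\delta,1+\delta]$, and this solution tends to $1$ in $C^1$ as $c\to+\infty$.

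\medskip
\noindent\emph{Step 2. Up to $\rho=\infty$.}
Equation \eqref{eqv} has no singular point in the compact interval $[0,1-\delta]$, and $1$ is a solution there. By continuous dependence, if $c$ is larger than a constant $C(N,p)$, the solution of Step 1 extends to $[0,1]$ with values in $[\frac12,\frac32]$. It is analytic, and it agrees with $v$ on $(1/\sigma,1]$ by uniqueness. Thus $u$ extends to a positive analytic solution on $[0,\infty)$. Letting $\tau\to0$ in \eqref{change} gives both limits, with $L=b_\infty v(0)>0$.
\end{proof}

\end{document}
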